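\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\Si}{S^1_\infty\times\mathbb R}
\newcommand{\PI}{\partial_\infty}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Critical and Exceptional Curves in $\BHH$]{Asymptotic Plateau Problem in $\BHH$: Critical and Exceptional Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
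We treat the two cases of the asymptotic Plateau problem for area minimizing surfaces in $\BHH$ that the classification by height leaves open. At height exactly $\pi$ we solve the problem for Jordan curves under a mild regularity condition, which cannot be omitted, and we find the sharp threshold for two parallel graphs. For exceptional curves we give an explicit criterion, which decides the problem except in case of equality.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{curve} we mean a finite union $\Gamma$ of disjoint Jordan curves in the cylinder at infinity $\Si$ of $\BHH$. It is \emph{strongly fillable} if it is the asymptotic boundary of an area minimizing surface. For a vertical line $L\subset\Si$, we call the components of $L\setminus\Gamma$ \emph{chords}. The infimum of the lengths of all chords is the \emph{height} $h(\Gamma)$.

Minimal surfaces with boundary in $\Si$ are studied in \cite{NR,ST,KM,FMMR,Co2}, among others. For area minimizing surfaces, Coskunuzer \cite{Co1} proved that $\Gamma$ is strongly fillable if $h(\Gamma)>\pi$. He also proved that it is not if $h(\Gamma)<\pi$, unless $\Gamma$ belongs to a class that he calls exceptional. Klaser, Menezes and Ramos \cite{KMR} showed that for existence it is enough that every chord be longer than $\pi$. They, and Castro-Infantes \cite{CI}, also treated the spaces $\mathbb E(-1,\tau)$. The exceptional curves and the case $h(\Gamma)=\pi$ were left open \cite[Remarks 3.7 and 4.2]{Co1}.

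At height $\pi$ we need some regularity, but only near the chords of length $\pi$. We call the curves which have it \emph{admissible} (Definition \ref{admissible}). They include all polygonal curves, and all $C^1$ curves of height $\pi$ that are not tangent to a chord of length $\pi$. A component of $(\Si)\setminus\Gamma$ is a \emph{region}, and a region is \emph{critical} if all of its chords have length $\pi$. For a continuous function $u$ on $S^1_\infty$, let $U$ define the entire minimal graph with boundary values $u$ \cite{NR}, and put
$$\A(u)=\int_{\BH^2}\Big(\sqrt{1+|\nabla U|^2}-1\Big).$$

\begin{thm}\label{main}
Let $\Gamma$ be an admissible curve with $h(\Gamma)=\pi$.
\begin{enumerate}
\item[(a)] If no region is critical, then $\Gamma$ is strongly fillable.
\item[(b)] If $\Gamma$ is the boundary of a critical disk, then it is not strongly fillable.
\item[(c)] If $\Gamma$ is the boundary of a critical annulus, that is, the union of the graphs of $u$ and $u+\pi$, then it is strongly fillable if and only if $\A(u)\le2\pi$. The only solution is then the pair of graphs of $U$ and $U+\pi$.
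\end{enumerate}
\end{thm}

\begin{cor}\label{jordan}
An admissible Jordan curve of height $\pi$ is strongly fillable if and only if it does not bound a critical disk. In particular, every $C^1$ Jordan curve of height $\pi$ that is not tangent to a chord of length $\pi$ is strongly fillable.
\end{cor}

In \cite{KMR} it was expected that chords of length at most $\pi$ along a whole arc of $S^1_\infty$ would rule out area minimizing surfaces. Part (a) shows that they do not. One example of this kind is indicated in \cite[Remark 4.2]{Co1}.

For exceptional curves, what matters is the set of heights at which $\Gamma$ leaves a vertical line $L$ to the left, and the set at which it leaves to the right. The differences of consecutive heights on the same side are the \emph{gaps} at $L$. The curve pairs up these heights in a \emph{natural matching}, and every matching has a \emph{cost} given by elliptic integrals (Definition \ref{matching}).

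\begin{thm}\label{exc}
A strongly fillable curve is piecewise monotone and has no gap less than $\pi$. Let $\Gamma$ be a piecewise monotone curve whose gaps all exceed $\pi$, and consider the finitely many lines carrying a chord of length at most $\pi$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is strongly fillable, then on each of these lines the natural matching is a cheapest one.
\item[(b)] If on each of these lines the natural matching is the only cheapest one, then $\Gamma$ is strongly fillable.
\end{enumerate}
\end{thm}

The first sentence is essentially contained in \cite{ST,Co1,KMR}. The rest implies that there are smooth, strongly fillable Jordan curves of every height in $(0,\pi)$, and that the exceptional curve drawn in \cite{Co1} is strongly fillable. So the exclusion of exceptional curves in \cite{Co1} is necessary.

One would like a criterion in terms of the lengths of the chords that holds for all curves. Our last theorem shows that there is none, and that Corollary \ref{jordan} fails without its regularity hypothesis.

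\begin{thm}\label{limits}
\begin{enumerate}
\item[(a)] There are rectangles $R$ and $R'$ over disjoint arcs of $S^1_\infty$ such that $\partial R\cup\partial R'$ is strongly fillable, but is no longer so after a vertical translation of $R'$.
\item[(b)] There is a $C^\infty$ Jordan curve of height $\pi$, with exactly one chord of length $\pi$, that is not strongly fillable.
\end{enumerate}
\end{thm}

Section \ref{prelim} collects the background. Section \ref{strips} proves a maximum principle at infinity for strips of height $\pi$. Theorems \ref{main}, \ref{exc} and \ref{limits} are proved in Sections \ref{critical}, \ref{exceptional} and \ref{examples}. Section \ref{final} lists the cases that we do not settle, and two computations are deferred to the appendix.

\section{Preliminaries}\label{prelim}

We use two systems of coordinates $(x,y,t)$ on $M=\BHH$. In both, $\Si$ corresponds to $y=0$. In \emph{half-plane coordinates} the metric is
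$$g_0=y^{-2}(dx^2+dy^2)+dt^2 .$$
In \emph{polar coordinates} a point of the Poincar\'e disk is $e^{-y+ix}$, and the metric is
$$g=\sinh^{-2}y\,(dx^2+dy^2)+dt^2=(1+O(y^2))\,g_0 .$$
The unit vectors along $\partial_x,\partial_y,\partial_t$ are $e_1,e_2,e_3$. The outer unit normal of a set is $\nu=(\nu_1,\nu_2,\nu_3)$, and $|S|$ is the area of a surface $S$.

As in \cite{Co1}, no orientation is imposed on competing surfaces, and asymptotic boundaries are taken in the product compactification. Thus a surface whose asymptotic boundary is a curve lies in a horizontal slab. The properly embedded area minimizing surfaces are exactly the boundaries of the open sets that minimize perimeter under compactly supported changes. We call these sets \emph{minimizers}. The following facts are standard; see \cite{Gi,Ma}.

\begin{itemize}
\item[(M1)] Any sequence of minimizers, for smoothly converging metrics, subconverges to a minimizer. The boundaries converge smoothly, with multiplicity one, on compact sets.
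\item[(M2)] The second fundamental form $A$ of $\partial E$, and the area of $\partial E$ in unit balls, are universally bounded. In a unit ball centered on $\partial E$, both $E$ and its complement have volume bounded below.
\item[(M3)] Any union of components of $\partial E$ bounds a minimizer.
\end{itemize}
If $\partial E$ lies in a slab, summing (M2) over dyadic ranges of $y$ gives, for any interval $J$ and $\lambda\le1$,
\begin{equation}\label{area}
\int_{\partial E\cap\{x\in J,\ y<\lambda\}}y^2\,dA\le C\lambda(|J|+\lambda).
\end{equation}

A \emph{blow-up} of $E$ is a limit of its images under the maps
$$(x,y,t)\mapsto\big((x-x_j)/\lambda_j,\ y/\lambda_j,\ t\big),\qquad\lambda_j\to0 .$$
It is a minimizer for $g_0$. The blow-up at points $(x_j,y_j,t_j)$ is the one with $\lambda_j=y_j$.

\begin{defn}[Filling]
A set $E$ is \emph{full} at $p\in\Si$ if it contains all points of $M$ near $p$, and \emph{empty} at $p$ if it contains none of them. Write $(\Si)\setminus\Gamma=\Omega^+\cup\Omega^-$, where the two sides of each component of $\Gamma$ have opposite signs. A minimizer $E$ \emph{fills} $\Gamma$ if $\partial E$ lies in a slab and $E$ is full on $\Omega^+$ and empty on $\Omega^-$.
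\end{defn}

\begin{lem}\label{pinch}
Suppose that a minimizer $E$ is empty at points of the vertical line through $p$ which lie above and below $p$ and arbitrarily close to it. Then $E$ is empty at $p$. The same holds with ``full'' in place of ``empty''. Consequently, $\Gamma$ is strongly fillable if and only if some minimizer fills it.
\end{lem}

\begin{proof}
Otherwise, blow up at points of $\partial E$ tending to $p$. By (M3), we obtain a nonempty minimizer in an arbitrarily thin slab, contrary to (M2).

If $E$ fills $\Gamma$, then clearly $\PI\partial E=\Gamma$. Conversely, let $\PI\partial E=\Gamma$, so that $E$ is full or empty on each region. Only countably many vertical lines contain a segment of $\Gamma$, and each component of $\Gamma$ has a point off these lines. The first statement, applied there, shows that $E$ is full on one side of the component and empty on the other. So $E$ or its complement fills $\Gamma$.
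\end{proof}

An open rectangle $R=I\times(t_1,t_2)\subset\Si$ is \emph{tall} if $t_2-t_1>\pi$. Let $H_I\subset\BH^2$ be the half-plane with ideal boundary $I$.

\begin{lem}[Tall rectangles; \cite{Ha,ST}, {\cite[Lemma 3.3]{Co1}}]\label{tall}
Each tall rectangle $R$ is filled by a minimizer $\Delta_R\subset H_I\times(t_1,t_2)$, which is invariant under the translations along $\partial H_I$. These sets are permuted by isometries and depend continuously on $R$. They exhaust $H_I\times\BR$ as $(t_1,t_2)$ increases to $\BR$, and $\BH^2\times(t_1,t_2)$ as $I$ increases to the whole circle.
\end{lem}

If a minimizer is full on $R$, then it contains $\Delta_R$. If it is empty on $R$, then it misses $\Delta_R$. To see this, take a slightly smaller rectangle, shrink its base to a point, and use the maximum principle. We use this without further comment.

\begin{lem}[Plateau approximations]\label{plateau}
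Let $E_0\subset M$ be a measurable set whose characteristic function is constant above some slab and constant below it. Let $B_n\subset\BH^2$ be the disk of radius $n$ about the origin, and let $Z_n=B_n\times(-n,n)$. Let $E_n\subset Z_n$ minimize
$$\Phi_n(G)=\mathrm{Per}(G;Z_n)+\int_{\partial Z_n}|\chi_G-\chi_{E_0}| .$$
A subsequence of $E_n$ converges to a minimizer $E^*$. Any minimizer contained in $E_0$ is contained in $E^*$ and, within $Z_n$, in $E_n$. Any minimizer disjoint from $E_0$ is disjoint from $E_n$ and $E^*$.
\end{lem}

\begin{proof}
The sets $E_n$ exist by the direct method, and they subconverge by (M1). Let $G\subset E_0$ be a minimizer, and let $\Phi_n^G$ be the functional with data $G$. Intersecting all sets with $Z_n$, we have
$$\Phi_n(E_n\cup G)+\Phi_n^G(E_n\cap G)\le\Phi_n(E_n)+\Phi_n^G(G).$$
So the set equal to $E_n\cap G$ in $Z_n$ and to $G$ outside is a minimizer. As $M$ contains no closed minimal surface, unique continuation shows that this set is $G$. For the last statement, take complements.
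\end{proof}

Given $\Gamma$, we always take $E_0=\{(x,y,t):(x,t)\in\Omega^+\}$ in polar coordinates, unless we say otherwise. Horizontal half-spaces are minimizers, so $\partial E^*$ and the surfaces $\partial E_n\cap Z_n$ lie in a fixed slab. Using the sets $\Delta_R$ with narrow base, we see that
\begin{equation}\label{tallpoints}
\text{$E^*$ is full on each chord in $\Omega^+$ longer than $\pi$, and empty on each in $\Omega^-$.}
\end{equation}
This is the existence argument of \cite{Co1,KMR}.

\section{Strips of Height $\pi$}\label{strips}

\subsection{Admissible Curves}

\begin{defn}[Strips and admissible curves]\label{admissible}
A \emph{strip} is a set
$$\{x\in I,\ u(x)<t<u(x)+\pi\}\subset\Si,$$
where $I$ is an open arc and $u$ belongs to the Sobolev space $H^1(I)$. A point of $\Gamma$ is \emph{tame} if each of the two arcs of $\Gamma$ issuing from it begins either with a vertical segment or with the graph of an $H^1$ function on a closed interval. The curve is \emph{admissible} if every limit of endpoints of chords of length $\pi$ is tame.
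\end{defn}

\begin{lem}\label{structure}
Let $h(\Gamma)=\pi$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is admissible, every chord of length $\pi$ lies in a strip disjoint from $\Gamma$.
\item[(b)] If $\Gamma$ is admissible, every critical region has the form $\{u<t<u+\pi\}$. Either it is an annulus and $u\in H^1(S^1_\infty)$, or it is a disk and $u\in H^1[a,b]$, with $x$ lifted to $\BR$. The boundary of a critical disk consists of the two graphs and two vertical segments, which we call \emph{caps}.
\item[(c)] If $\Gamma$ is $C^1$ and not tangent to a chord of length $\pi$, then it is admissible and no critical region is a disk.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let the chord be $\{0\}\times(0,\pi)$. At most one arc of $\Gamma$ leaves each endpoint as a graph to the right, since two would enclose short chords. For small $x\ge0$, define $u$ as follows. If there is such a graph at the lower endpoint, let it be $u$. If there is one only at the upper endpoint, let it be $u+\pi$. If there is none, let $u=0$. The chord through $(x,\pi/2)$ has length at least $\pi$, so it contains $(u(x),u(x)+\pi)$. Do the same on the left.

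(b) Since $h(\Gamma)=\pi$, a limit of chords of length $\pi$ is either a chord or a segment of $\Gamma$. By (a), the chords of a critical region form a connected $1$-manifold locally parametrized by $x$. If it is a circle, it covers $S^1_\infty$ once, because $\Gamma$ is embedded. If it is an interval, the two graphs are subarcs of $\Gamma$. So the interval is bounded and the graphs have limits at its ends. The limiting segments are not chords, hence they lie in $\Gamma$, and their endpoints are tame.

(c) Suppose that chords of length $\pi$ converge to a segment of $\Gamma$. As $\Gamma$ is $C^1$, it continues upward from the top of the segment and downward from the bottom. Then the converging chords are longer than $\pi$, which is absurd. So there are no caps, and every limit of chords of length $\pi$ is a chord, transverse to $\Gamma$.
\end{proof}

\subsection{Calibrations}\label{calib}

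Let $u\in H^1$ and $0<\kappa\le1$. Let $\alpha$ be the function $\kappa(t-u(x))$, truncated to take values in $[0,\pi]$. In the metric $g_0$, set
$$X=\kappa\sin\alpha\,e_2-\cos\alpha\,e_3 .$$
This field is continuous and $|X|\le1$. It is divergence free, since its flux form is $dx\wedge d(\cos\alpha/y)$. For $\kappa=1$ and $u=0$ it is the unit normal to the \emph{parabolic catenoids} $y=c\sin t$ of \cite{Da1,Ha}. The asymptotic boundary of such a catenoid consists of two horizontal circles and a vertical segment joining them.

The \emph{excess} of an oriented surface $S$ is its area minus the flux of $X$:
$$\Ex(S)=\int_S(1-X\cdot\nu)\ \ge\ \tfrac12\int_S|\nu-X|^2\ \ge\ \tfrac12\int_S\nu_1^2 .$$
In polar coordinates, too, we compute flux and excess with $g_0$. Passing from $g$ to $g_0$ changes the area of $S\subset\{y<1\}$ by at most $C\int_Sy^2$, and changes normals by $O(y^2)$.

For a smooth function $\phi(x)\geq 0$, let $F=\{y<\phi^2\sin\alpha\}$. We check in the appendix that
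\begin{equation}\label{test}
\begin{aligned}
\Ex(\partial F)&\le\frac{\pi}{\kappa^2}\int\Big(\phi'^2+\frac{u'^2\phi^2}4+\frac{1-\kappa^2}{2\phi^2}\Big)dx,\\
\int_{\partial F}y^2&\le\pi\int\phi^2dx+\Ex(\partial F)\max\phi^4 .
\end{aligned}
\end{equation}
When $\kappa=1$ the term containing $1-\kappa^2$ is absent, and $\phi$ may vanish.

\begin{lem}[Comparison]\label{compare}
Let $G$ be an open set of locally finite perimeter such that $G\setminus E_0$ is bounded and $\partial G\cap\partial Z_n$ has zero area. If $X$ is defined in half-plane coordinates, then for large $n$
$$\Ex(\partial E_n\cap Z_n\cap G)\le\Ex(\partial G\setminus E_n).$$
In polar coordinates, for $G$ contained in a slab and in $\{y<\lambda\}$, the same holds with $C\lambda+C\int_{\partial G}y^2$ added on the right.
\end{lem}

\begin{proof}
Let $O=(G\cap Z_n)\setminus E_n$. Split its reduced boundary into the part $S_2$ lying in $Z_n\setminus\overline{E_n}$ and the rest $S_1$. Then $S_2\subset\partial G$ and $S_1\subset\partial E_n\cup\partial Z_n$. Adding $O$ to $E_n$ changes $\Phi_n$ by $|S_2|-|S_1|$, so $|S_1|\le|S_2|$. Orient $S_1$ into $O$ and $S_2$ out of $O$. The two fluxes of $X$ are equal, so $\Ex(S_1)\le\Ex(S_2)$. Finally, $S_1$ contains $\partial E_n\cap Z_n\cap G$.

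In polar coordinates we must add $C\int_{S_1\cup S_2}y^2$. Comparison with unit balls bounds the area of $S_1$ as in (M2), so \eqref{area} holds for $S_1$.
\end{proof}

\subsection{A Maximum Principle at Infinity}

A strip need not contain any tall rectangle, so those barriers are not available. We use an energy inequality of Caccioppoli type instead.

\begin{prop}\label{harnack}
If a strip $S$ is disjoint from $\Gamma$, then $E^*$ is either full on all of $S$ or empty on all of $S$.
\end{prop}

\begin{proof}
We may assume $S\subset\Omega^+$. Let $\Sigma=\partial E^*$. Since $S$ is connected, it suffices to show that no point $p=(x_0,t_0)\in S$ lies in $\PI\Sigma$. Use polar coordinates, with $\kappa=1$ and $\tau=t-u(x)$.

Fix an interval $J_0$ about $x_0$ on which $|u-u(x_0)|<1/4$. Apply Lemma \ref{compare} to $G=F$, where $\phi$ is $\sqrt\lambda$ times a fixed cutoff function equal to $1$ on $J_0$. By \eqref{test}, letting $n\to\infty$,
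\begin{equation}\label{cacc}
\Ex\big(\Sigma\cap\{x\in J_0,\ 0<\tau<\pi,\ y<\lambda\sin\tau\}\big)\le C\lambda
\end{equation}
for small $\lambda$. Let $J$ be a compact interval about $x_0$ in the interior of $J_0$.

\step{1} \emph{Blow-ups over $J$.} By \eqref{cacc}, any blow-up with $x_j\in J$ has $\nu=X$ in the slab $0<\tau<\pi$. There its boundary is a union of parabolic catenoids, all with the same coorientation, so there is at most one. Hence in this slab the blow-up is
$$\{y<c\sin\tau\}\quad\text{for some }c\in[0,\infty].$$
Consider the rays $\ell_x=\{(x,y,u(x)+\pi/2):y>0\}$ for $x\in J$. It follows that there is $y_0>0$ such that, for $y<y_0$, a ray can meet $\Sigma$ only transversally, leaving $E^*$ as $y$ increases.

\step{2} \emph{Slices vary slowly.} Let $m(x,\lambda)$ be the proportion of the window
$$\{x\}\times\{\lambda<y<2\lambda,\ |t-u(x_0)-\pi/2|<1\}$$
that lies in $E^*$, for the measure $dy\,dt/y$. On $\Sigma$ this measure is $|\nu_1|\,dA$. Let $\Sigma'$ be the part of $\Sigma$ in the union of the windows over $J$. It lies in $\{y<8\lambda\sin\tau\}$, and $|\Sigma'|\le C(|J|/\lambda+1)$ by (M2). A segment in the $x$-direction from $E^*$ to its complement meets $\Sigma$. So for $x,x'\in J$, by \eqref{cacc} and the Cauchy--Schwarz inequality,
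$$|m(x,\lambda)-m(x',\lambda)|\le C\int_{\Sigma'}|\nu_1|\le C(|J|+\lambda)^{1/2},$$
with $C$ independent of $J$. Choose $J$ so short that the right side is less than $1/2$ for small $\lambda$.

\step{3} Suppose that points $(x_j,y_j,t_j)\in\Sigma$ converge to $p$. The blow-ups at these points have $0<c<\infty$. So $\ell_{x_j}$ meets $\Sigma$ at some $y=c_j$ with $c_j\to0$, and by Step 1 we have $m(x_j,c_j)\to0$.

Now fix a large $i$. The ray $\ell_{x_i}$ lies in $E^*$ for $y<c_i$, so every blow-up centered at $x_i$ has $c=\infty$. Hence $m(x_i,c_j)\to1$ as $j\to\infty$. This contradicts Step 2.
\end{proof}

\section{Asymptotic Plateau Problem at Height $\pi$}\label{critical}

In this section we prove Theorem \ref{main}. Corollary \ref{jordan} then follows from Lemma \ref{structure}.

\medskip\noindent\emph{Outline of the proof:} Part (a) follows from Proposition \ref{harnack}. For (b) and (c), we compare a solution with surfaces that retreat to infinity across the critical region. This bounds its area from above. Stability and the Gauss--Bonnet theorem bound the area of a connected solution from below by the same quantity, and equality forces a parabolic catenoid. The use of Gauss--Bonnet is modeled on the formula of Alexakis and Mazzeo \cite{AM} for the renormalized area in $\BH^3$. The rigidity step is a special case of Daniel's classification of minimal surfaces of constant curvature \cite{Da2}; we prove what we need directly.

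\step{1} \emph{Proof of (a).}
By \eqref{tallpoints}, Lemma \ref{structure}(a) and Proposition \ref{harnack}, $\PI\partial E^*$ is disjoint from every chord. So $E^*$ is full or empty on each region. A region that is not critical contains a chord longer than $\pi$, where \eqref{tallpoints} gives the correct alternative. Thus $E^*$ fills $\Gamma$.

\step{2} \emph{The boundary of a critical region $D$ has no connected solution, and has no solution at all if $D$ is a disk.}

Suppose that $E$ fills $\partial D$ and is full on $D$. Let $\Sigma=\partial E$ and $s=\sqrt{1-\nu_3^2}=|\nabla^\Sigma t|$. We use polar coordinates. Let $I$ be the circle if $D$ is an annulus, and $[a,b]$ if $D$ is a disk. For small $\lambda_0$, the set $\overline E\cap\{y\le\lambda_0\}$ lies in a small neighborhood of $\overline D$. A critical disk may wind around the cylinder, but $x$ lifts to a real function on this neighborhood. We extend $u$ by constants beyond $[a,b]$.

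\step{2A} \emph{An upper bound for the area.}
Let $\lambda\le\lambda_0$, and let $V$ be an open set with $\{y<\lambda\}\subset V\subset\{y<\lambda_0\}$. Suppose that $\partial V\cap\overline E$ is contained in finitely many planes $x=\mathrm{const}$, together with the part of $\{y=\lambda\}$ over an arc $I'$. We claim that, with $\kappa=1$,
\begin{equation}\label{upper}
|\Sigma\setminus V|+\Ex(\Sigma\cap V)\le\frac{2|I'|}\lambda+C\int_{\Sigma\cap V}y^2 .
\end{equation}

To prove this, first use the field $X$ and the set $F$ of Section \ref{calib} for the function $u-\e$, with $\kappa=\pi/(\pi+2\e)$ and constant $\phi^2=c<\lambda$, over a slightly larger arc than $I$. Then $F$ is full on $\overline D$, so $E\setminus F$ is bounded. Comparing $E$ with $E\cap F$ gives $|\Sigma\setminus F|\le|\partial F\cap E|$ for almost every $c$.

Apply the divergence theorem in $(E\setminus F)\cap V$. There is no flux through the planes $x=\mathrm{const}$. The flux through $\{y=\lambda\}$ is at most $|I'|\lambda^{-1}\int\kappa\sin\alpha\,dt=2|I'|/\lambda$. Therefore
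$$|\Sigma\setminus V|+\Ex(\Sigma\cap V\setminus F)\le\frac{2|I'|}\lambda+\Ex(\partial F)+C\int_{(\Sigma\cap V)\cup\partial F}y^2 .$$
Let $\e\to0$ and then $c\to0$. By \eqref{test} the terms involving $\partial F$ disappear, and \eqref{upper} follows.

\step{2B} \emph{The surface near infinity.}
Taking $V=\{y<\lambda_0\}$ in \eqref{upper}, we see that $\Sigma\cap\{y<\lambda_0\}$ has finite excess. Hence $\nu_1$ is square integrable there, and every blow-up has $\nu=X$. After decreasing $\lambda_0$, we may assume that $|\nu-X|<1/10$ for $y\le\lambda_0$.

Let $J$ be a compact arc in the interior of $I$. Since $E$ fills $\partial D$, the blow-ups over $J$ are horizontal slabs. So over $J\times(0,\lambda)$, for small $\lambda$, the surface consists of two graphs, on which $s\to0$ as $y\to0$. The flux of $X$ through either graph over $J\times(\lambda',\lambda)$ is at most $|J|(1/\lambda'+1/\lambda)$. Its projection has $g_0$-area $|J|(1/\lambda'-1/\lambda)$. So $\int(1-|\nu_3|)$ stays bounded as $\lambda'\to0$, that is,
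\begin{equation}\label{dirichlet}
\int_{\Sigma\cap\{x\in J,\ y<\lambda\}}s^2<\infty .
\end{equation}

Suppose that $D$ is a disk. We claim that
\begin{equation}\label{shallow}
x>a\ \text{ and }\ y=o(x-a)\quad\text{as a point of $\overline E$ tends to the cap at $x=a$,}
\end{equation}
and likewise at $b$. If not, blow up at points of $\overline E$ which tend to the cap and satisfy $x_j-a\le Cy_j$. Near the slab $u(a)\le t\le u(a)+\pi$ the limit is nonempty, and it is invariant in $x$ because $\nu_1=0$. On the other hand, $E$ misses $\Delta_R$ for
$$R=(a-\e,a)\times(u(a)-\e,u(a)+\pi+\e)$$
and small $\e$. So, for each $(y,t)$ near that slab, the limit omits $(x,y,t)$ when $x$ is very negative. This is a contradiction.

For $\lambda\ll\delta\ll\lambda_0$, put
$$I_\delta=[a+\delta,b-\delta],\qquad V_{\lambda,\delta}=\{y<\lambda\}\cup\{y<\lambda_0,\ x\notin I_\delta\}.$$
For an annulus, put $I_\delta=I$. By \eqref{shallow}, \eqref{area} and \eqref{upper}, after decreasing $\lambda_0$ once more,
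\begin{equation}\label{upper2}
|\Sigma\setminus V_{\lambda,\delta}|\le2|I_\delta|/\lambda+C(\lambda+\delta).
\end{equation}

Let $Y$ be the normalized tangential part of $e_1$ on $\Sigma\cap\{y\le\lambda_0\}$. Extend it to $\Sigma$ with finitely many zeros, and let $\iota$ be the sum of their indices. Let $\chi$ be the Euler characteristic of the compact surface $\Sigma\setminus V_{\lambda,\delta}$.

If $D$ is an annulus, this surface has two boundary circles, nearly tangent to $Y$. So if $\Sigma$ is connected, $\iota=\chi\le0$.

If $D$ is a disk, note that $\cos\alpha/y$ is strictly monotone along the level curves of $x$ in $\Sigma\cap\{y\le\lambda_0\}$, because $X\cdot\nu>0$. So these curves are not closed, and the boundary of $\Sigma\setminus V_{\lambda,\delta}$ is a single quadrilateral. Hence $\Sigma$ is connected. Along the boundary, $Y$ behaves like a constant field on a rectangle, so $\iota=\chi-1\le0$.

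From now on $\Sigma$ is connected, and $\iota\le0$.

\step{2C} \emph{Stability.}
Let $K$ be the Gauss curvature of $\Sigma$. The Ricci curvature of $M$ in the direction $\nu$ is $-s^2$, so stability says that
$$Q(f)=\int_\Sigma|\nabla f|^2-(|A|^2-s^2)f^2\ \ge0$$
for compactly supported Lipschitz $f$. The Gauss equation and the identity $\nabla\nu_3=-A\nabla t$ give
$$1+K=s^2-\tfrac12|A|^2,\qquad|\nabla\nu_3|^2=\tfrac12|A|^2s^2,\qquad|\nabla s|^2=\tfrac12|A|^2\nu_3^2 .$$
Hence, for any cutoff function $\zeta$,
$$Q(\zeta s)+Q(\zeta\nu_3)=\int|\nabla\zeta|^2+\zeta^2(1+K).$$
As $\nu_3$ is a Jacobi field, $Q(\zeta\nu_3)=\int\nu_3^2|\nabla\zeta|^2$. Therefore
\begin{equation}\label{stab}
0\le Q(\zeta s)=\int_\Sigma s^2|\nabla\zeta|^2+\int_\Sigma\zeta^2(1+K).
\end{equation}
In particular $\frac12\int\zeta^2|A|^2\le\int(\zeta^2+|\nabla\zeta|^2)s^2$. So \eqref{dirichlet} holds with $|A|^2$ in place of $s^2$.

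\step{2D} \emph{Gauss--Bonnet.}
Take $\zeta=\zeta_1(y)\zeta_2(x)$ for $y\le\lambda_0$, and $\zeta=1$ elsewhere. Here $\zeta_1$ increases from $0$ to $1$ on $[\lambda,2\lambda]$, with $\zeta_1'\le C/\lambda$. The function $\zeta_2$ increases from $0$ to $1$ as we pass from $\partial I_\delta$ to $I_{2\delta}$, with $|\zeta_2'|\le C/\delta$. For an annulus, $\zeta_2=1$. By \eqref{shallow}, $\zeta$ is smooth on $\Sigma$.

We let $\lambda\to0$ and then $\delta\to0$, and write $o(1)$ for terms that vanish in this limit. On the support of $\nabla\zeta_1$ we use \eqref{dirichlet} for $s^2$ and $|A|^2$. On the support of $\nabla\zeta_2$ we have $y=o(\delta)$, so \eqref{area} gives $\int|\nabla\zeta_2|^2=o(1)$. Since $|A|$ is bounded and $\nu_1$ is square integrable, we get
\begin{equation}\label{errors}
\int s^2|\nabla\zeta|^2=o(1),\qquad\int|\nabla\zeta|\,|\nu_1|\,|A|=o(1).
\end{equation}

Put
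$$\Lambda=2\int_I\zeta_2^2\,dx\int(\zeta_1^2)'\,\frac{dy}y .$$
On $\Sigma$, the function $\zeta^2$ is an average of characteristic functions of sets $\Sigma\setminus V_{\lambda',\delta'}$. So \eqref{upper2} gives $\int\zeta^2\le\Lambda+o(1)$.

The ambient derivative of $e_1$ is $\coth y\,dx\otimes e_2$, and
$$\nu\times Y=(\nu_3e_2-\nu_2e_3)/\sqrt{1-\nu_1^2}.$$
Thus the connection form $\varpi=\langle\nabla Y,\nu\times Y\rangle$ is
$$\varpi=\frac{\nu_3}{1-\nu_1^2}\coth y\,dx+O(|\nu_1||A|).$$
Since $d\varpi=-K\,dA$, Stokes' theorem gives
$$\int\zeta^2K=2\pi\iota+\int d(\zeta^2)\wedge\varpi .$$
Now $d\zeta_2\wedge dx=0$, and the error term in $\varpi$ contributes $o(1)$ by \eqref{errors}. What remains is the integral of
$$-\zeta_2^2\,(\zeta_1^2)'\,\coth y\,\frac{|\nu_3|}{1-\nu_1^2}\,dx\,dy$$
over each of the two graphs. We have $\coth y\ge1/y$ and $|\nu_3|\ge1-s^2$. So \eqref{dirichlet} yields $\int\zeta^2K\le2\pi\iota-\Lambda+o(1)$. Substituting in \eqref{stab},
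$$0\le Q(\zeta s)\le2\pi\iota+o(1)\le o(1).$$

\step{2E} \emph{Rigidity.}
Let $\psi\in C_c^\infty(\Sigma)$. Once $\zeta=1$ on its support, $Q(s,\psi)^2\le Q(\zeta s)Q(\psi)\to0$. So $s$ is a Jacobi field. It is nonnegative and not identically zero, hence smooth and positive.

Write $\nu_3=\cos\vartheta$ and $s=\sin\vartheta$. As $e^{i\vartheta}$ solves the Jacobi equation, $\vartheta$ is harmonic and $|\nabla\vartheta|^2=|A|^2-s^2$. Also $|\nabla\vartheta|^2=\frac12|A|^2$. Hence $|\nabla\vartheta|=s=|\nabla t|$. The function $t$ is harmonic too, so the quotient of the complex derivatives of $\vartheta$ and $t$ is holomorphic of modulus one. Thus the angle between $\nabla\vartheta$ and $\nabla t$ is constant.

The function $\nu_3$ has opposite signs on the two graphs, so $\{\vartheta=\pi/2\}$ contains a complete curve $\gamma$. Along $\gamma$, the bounded function $t$ has constant derivative. So $\gamma$ is horizontal and $\nabla\vartheta=\pm\nabla t$. On $\gamma$ we get $A\nabla t=-\nabla\nu_3=\pm\nabla t$, so the principal curvatures are $\pm1$. Since $\nu$ is horizontal there, $\gamma$ is a horocycle.

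Thus $\Sigma$ is tangent along $\gamma$ to a parabolic catenoid, and the two surfaces coincide by unique continuation. But the asymptotic boundary of a parabolic catenoid is not a union of disjoint Jordan curves. This contradiction proves Step 2, and with it (b).

\step{3} \emph{Necessity in (c).}
By Step 2B a solution has two ends, and by Step 2 it is disconnected. So it has two components, each asymptotic to one graph. By the maximum principle with vertical translates, they are the graphs of $U$ and $U+\pi$. The disk $\{y>\lambda\}\subset\BH^2$ has area $2\pi(\coth\lambda-1)$. So \eqref{upper}, with $V=\{y<\lambda\}$, reads
$$4\pi(\coth\lambda-1)+2\int_{\{y>\lambda\}}\Big(\sqrt{1+|\nabla U|^2}-1\Big)\le\frac{4\pi}\lambda+C\lambda .$$
Letting $\lambda\to0$ gives $\A(u)\le2\pi$.

\step{4} \emph{Sufficiency in (c).}
Let $\A(u)\le2\pi$ and $0<\mu<1$. Let $E_n$ and $E^*$ be the sets of Lemma \ref{plateau} for the graphs of $\mu u$ and $\mu u+\pi$, with $\Omega^+$ the annulus between them. Write $\partial B_n=\{y=y_n\}$.

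The blow-ups of the graph of $U$ are horizontal, so $|\nabla U|$ is bounded, and $U$ has finite Dirichlet energy. By Hardy's inequality,
$$\iint_{y<1}(U-u)^2y^{-2}\,dx\,dy<\infty .$$
Hence we can interpolate linearly between $\mu U$ and $\mu u$ over $y_n<y<2y_n$ with Dirichlet energy tending to $0$. Take as a competitor the set between the resulting graph and its translate by $\pi$. By convexity of the area integrand,
$$\Phi_n(E_n)\le4\pi/y_n-4\pi+2\mu\A(u)+o(1)\le4\pi/y_n-4\pi(1-\mu)+o(1).$$

If $E^*$ does not fill the curve, then it is empty on $\Omega^+$ by Proposition \ref{harnack}. By Lemma \ref{pinch} it is then empty on all of $\Si$, so $E^*=\emptyset$. For any fixed $\lambda$ and large $n$, we get $E_n\subset\{y<\lambda\}$. Apply the divergence theorem in $E_n$ to the field $X$ for $\mu u$. Since $0\le X\cdot e_2\le1$,
$$\Phi_n(E_n)\ge\int_{E_0\cap\{y=y_n\}}X\cdot e_2-C\lambda=4\pi/y_n-C\lambda .$$
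For small $\lambda$ this contradicts the upper bound.

So $E^*$ fills the curve. By Step 3 it is bounded by the two minimal graphs with boundary values $\mu u$ and $\mu u+\pi$. As $\mu\to1$, these converge uniformly to $U$ and $U+\pi$, and the limit is area minimizing by (M1). \qed

\begin{rmk}
Both alternatives in (c) occur for smooth $u$. Clearly $\A(0)=0$. For $u=k\cos x$, the barriers $\Delta_R$ show that $U$ tends to $+\infty$ and $-\infty$ on the two sides of a geodesic as $k\to\infty$. Hence $\A(u)\to\infty$.
\end{rmk}

\section{Exceptional Curves}\label{exceptional}

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of the first and second kind, with modulus $k\in(0,1)$. Define $W$ on $[0,\infty)$ and $T$ on $(\pi,\infty)$ by $W(0)=0$ and
$$W\big(2k\mathbf K(k)\big)=2\big(\mathbf K(k)-\mathbf E(k)\big),\qquad T\big(2\mathbf K(k)\big)=\frac2k\big(\mathbf K(k)-\mathbf E(k)\big).$$
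We show in the appendix that $W$ is increasing and convex, and that
\begin{equation}\label{WT}
\begin{gathered}
W(d)\le\frac{d^2}{2\pi},\qquad T(d)\ge d-\pi,\qquad\lim_{d\to\pi}T(d)=0,\\
\lim_{d\to\infty}(W(d)-d)=\lim_{d\to\infty}(T(d)-d)=-2 .
\end{gathered}
\end{equation}

\begin{defn}[Gaps and matchings]\label{matching}
A curve is \emph{piecewise monotone} if it is a finite union of arcs along each of which the angular coordinate is weakly monotone. Such a curve meets a vertical line $L$ in finitely many disjoint closed segments, some of which may be points. It leaves each segment at both ends, each time to the left or to the right. Let $\Theta^-$ and $\Theta^+$ list, with multiplicity, the heights at which it leaves to the left and to the right. The \emph{gaps} at $L$ are the differences of consecutive elements of $\Theta^-$, and those of $\Theta^+$.

Suppose that all gaps at $L$ exceed $\pi$. A \emph{matching} is a partition of $\Theta^-\sqcup\Theta^+$ into pairs. A pair with height difference $d$ costs $W(d)$ if its members are on opposite sides, and $T(d)$ if they are on the same side. The \emph{cost} of a matching is the sum of the costs of its pairs. The \emph{natural matching} pairs the two ends of each segment.
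\end{defn}

Use half-plane coordinates with $L=\{x=0\}$, and put $x/y=\sinh\varsigma$. A surface invariant under the dilations $(x,y,t)\mapsto(\lambda x,\lambda y,t)$ is determined by its profile in the $(\varsigma,t)$-plane. Its area per unit of $\log\sqrt{x^2+y^2}$ is the length of the profile in the metric
$$\cosh^2\varsigma\,(d\varsigma^2+dt^2).$$
The invariant minimal surfaces correspond to geodesics, and were described in \cite[Proposition 2.1]{ST}. The complete geodesics with bounded $t$ have two ends, at $\varsigma=\pm\infty$. There is exactly one joining any two heights on opposite sides, and exactly one joining two heights more than $\pi$ apart on the same side. The latter is the profile of a tall rectangle. The length of the part $|\varsigma|<S$, minus $2\sinh S$, tends to the cost of the pair as $S\to\infty$; see the appendix.

Fix $\Theta^\pm$ with gaps exceeding $\pi$. The half-lines $(-\infty,0)\times\Theta^-$ and $(0,\infty)\times\Theta^+$ cut $\{x\ne0\}$ into horizontal bands. Give these bands alternating signs, with the same sign at the top on both sides. Let $\M$ be the set of minimizers that are full on the positive bands and empty on the negative ones, and whose boundary lies in the closed slab between the extreme heights.

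\begin{lem}\label{invariant}
A dilation invariant member of $\M$ is bounded by the invariant surfaces of a cheapest matching. If there is only one cheapest matching, then $\M$ has at most one member, and that member is invariant.
\end{lem}

\begin{proof}
The profile of an invariant member consists of complete geodesics whose ends have heights in $\Theta^\pm$. Each of these heights is the end of at least one geodesic, since the sign changes there. By (M1) it is the end of only one. So the profile defines a matching.

No compactly supported change shortens the profile. Indeed, making such a change over $1<x^2+y^2<e^{2N}$ would save an area proportional to $N$, at a bounded cost for the two end walls. A cheaper matching would provide such a change. Its geodesics approach the same heights at the rate $e^{-|\varsigma|}$, so they can be joined to the given ones over $S<|\varsigma|<S+1$ with extra length $O(e^{-S})$. This proves the first statement.

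Suppose $\M\ne\emptyset$, and apply Lemma \ref{plateau} with $E_0$ the union of all members of $\M$. The limit $E^*$ contains every member. It misses $\Delta_R$ for each tall rectangle $R$ in a negative band, and its boundary lies in the slab. So $E^*$ is the largest member of $\M$, and it is therefore invariant. Taking complements, $\M$ also has a smallest member, which is invariant. If the cheapest matching is unique, these two members coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
\step{1} \emph{The first statement.}
If $\Gamma$ is not piecewise monotone, it contains arbitrarily small arcs along which the angular coordinate is not monotone. Such an arc contains a subarc of height less than $\pi$ which touches a vertical line at an interior point, stays on one side of it, and has its endpoints off the line. By \cite[Theorem 2.1]{ST}, no properly immersed minimal surface has such an arc in its asymptotic boundary.

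If some gap is less than $\pi$, there is a nearby vertical line that $\Gamma$ crosses at finitely many points, two of them less than $\pi$ apart. A blow-up of a filling at this line is bounded by the horizontal planes at the heights of these points. Two horizontal planes less than $\pi$ apart are not area minimizing \cite[Section 5]{Co1}. This contradicts (M3).

From now on all gaps exceed $\pi$. Near any line $L$, the other lines carry only chords longer than $\pi$. So only finitely many lines carry a chord of length at most $\pi$. Fix one, $L=\{x=0\}$. If a minimizer is full on the tall rectangles in $\Omega^+$ and empty on those in $\Omega^-$, then its blow-ups centered at $x=0$ belong to $\M$, by Lemma \ref{tall}.

\step{2} \emph{Proof of (a).}
Let $E$ fill $\Gamma$, and let $E_\infty\in\M$ be such a blow-up. Since $\PI\partial E=\Gamma$, the surface $\partial E_\infty$ lies in the disjoint closed slabs determined by the segments of $\Gamma\cap L$. By (M3), the part in one slab bounds a member of the class $\M$ defined by the two ends of that segment. Two heights have only one matching, so by Lemma \ref{invariant} this part is the invariant surface joining them. Thus $E_\infty$ is invariant and realizes the natural matching. By Lemma \ref{invariant} again, this matching is a cheapest one.

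\step{3} \emph{Proof of (b).}
Suppose that points $(x_j,y_j,t_j)\in\partial E^*$ converge to $(0,t_0)\notin\Gamma$. On each side of $L$, the complement of $\Gamma$ contains a tall rectangle adjacent to $L$ whose range of heights contains $t_0$. The points avoid the two corresponding sets $\Delta_R$, so $|x_j|\le Cy_j$.

Blow up about $x=0$ with $\lambda_j=y_j$. We obtain a member of $\M$ with a boundary point at height $t_0$. By Lemma \ref{invariant}, this member is bounded by the invariant surfaces of the natural matching. These take only heights that occur in $\Gamma\cap L$, a contradiction.

Together with \eqref{tallpoints}, this shows $\PI\partial E^*\subset\Gamma$. Every region contains a chord longer than $\pi$, so $E^*$ fills $\Gamma$.
\end{proof}

\begin{cor}\label{zcurve}
Let $0<\ell<\pi<\ell+d$, and let $\Gamma$ be the boundary of
$$\big([-1,0]\times[0,\ell+d]\big)\cup\big([0,1]\times[-d,\ell]\big).$$
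Then $h(\Gamma)=\ell$. The curve is strongly fillable if $W(d)<T(\ell+d)$, and it is not if $W(d)>T(\ell+d)$. For every $\ell\in(0,\pi)$ both cases occur, also among smooth curves.
\end{cor}

\begin{proof}
Only the line $x=0$ has to be examined. The natural matching costs $2W(d)$. The other two cost $2T(\ell+d)$ and $W(\ell)+W(\ell+2d)>2W(d)$. By \eqref{WT}, the first case holds for large $d$, and the second for $\ell+d$ close to $\pi$. The corners can be rounded without changing $\Theta^\pm$ or creating other chords of length at most $\pi$.
\end{proof}

Up to isometry, the curve in \cite[Remark 3.7]{Co1} differs from the one with $\ell=2$ and $d=4$ only in the widths of the rectangles, which play no role. It is strongly fillable, since $W(4)\le8/\pi<6-\pi\le T(6)$.

\section{Two Examples}\label{examples}

We prove Theorem \ref{limits}, working in half-plane coordinates.

\subsection{Dependence on Distant Components}

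For large $N$, let
$$R=(1,N)\times(0,\pi),\qquad R'=(-\infty,0)\times(-1,\pi+1).$$

First translate $R'$ upward by $10$. A filling of the resulting curve is empty on $S^1_\infty\times(\pi,9)$. By Lemma \ref{tall}, it misses $\BH^2\times(\pi,9)$. Its lower part then fills $\partial R$, contrary to Theorem \ref{main}(b).

Now let $\Gamma=\partial R\cup\partial R'$ and $\Omega^+=R\cup R'$. In Lemma \ref{plateau}, take the origin at $(x,y)=(0,1)$. Then $\Delta_{R'}\subset E_0$, so $\Delta_{R'}\cap Z_n\subset E_n$ and $\Delta_{R'}\subset E^*$. Suppose that $E^*$ does not fill $\Gamma$. By Proposition \ref{harnack} it is empty on $R$, and by Lemma \ref{pinch} it is empty on $(1,N)\times\BR$. So it misses $H_{(1,N)}\times\BR$.

Use the field $X$ with $u=0$ and $\kappa=1$. Fix a smooth function $\phi_0\ge0$ supported in $(3/2,5/2)$ and equal to $1$ near $2$. Put
$$\phi(x)=\phi_0(x)+\sqrt{N/4}\,\phi_0(4x/N),\qquad F=\{0<t<\pi,\ y<\phi^2\sin t\},$$
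$$G=F\cup\big\{0<t<\pi,\ 2<\sqrt{x^2+y^2}<N/2\big\}.$$
Then $G\setminus E_0$ is bounded. We estimate the excess of the three parts of $\partial G\setminus\Delta_{R'}$.
\begin{itemize}
\item The horizontal faces have zero excess.
\item By \eqref{test}, $\Ex(\partial F)\le2\pi\int\phi_0'^2$.
\item The two vertical walls have finite area outside $F\cup\Delta_{R'}$, because $\log\sin t$ is integrable. By dilation invariance, this area does not depend on $N$.
\end{itemize}
So Lemma \ref{compare} gives $\Ex(\partial E^*\cap G)\le C$, with $C$ independent of $N$.

Choose $q\ge2$ such that $\Delta_{R'}\supset\{x\le-qy,\ 0\le t\le\pi\}$. For $2<y<N/4q$ and $0<t<\pi$, the segment $-qy\le x\le2y$ lies in $G$. It starts in $E^*$ and ends in $H_{(1,N)}\times\BR$, so it meets $\partial E^*$. Let $\Sigma'$ be the part of $\partial E^*$ in the union of these segments. Then
$$\int_{\Sigma'}|\nu_1|\ge\pi\log(N/8q),$$
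while $|\Sigma'|\le C\log N$ by (M2). By the Cauchy--Schwarz inequality, $\Ex(\Sigma')\ge c\log N$ for some $c>0$ and all large $N$. This is a contradiction when $N$ is large, and proves part (a).

\subsection{A Tangential Chord}

Let $\delta_k=2^{-k}$ for $k\ge1$. By \eqref{WT}, we can choose $0<\gamma_k<\delta_k$ with $T(\pi+\gamma_k)<W(2\delta_k)$. Let $\psi(r)=e^{-1/r}$ for $r>0$, and $\psi(r)=0$ otherwise. For $|t|\le1$, put
$$\beta_k(t)=\psi(t-\delta_k)-\psi(-t-\delta_k-\gamma_k),\qquad f_k=\sum_{i\le k}\e_i\beta_i,\qquad f=\sum_{i\ge1}\e_i\beta_i .$$
Here $\e_1=1$, and the other $\e_i>0$ are chosen below. Fix $0<x_0<|\beta_1(-1)|$.

To each such sum $\varphi$, associate the two arcs $x=\varphi(t)$ and $x=-\varphi(\pi-t)$ over $|x|<x_0$. Say that $\varphi$ has property $(*_k)$ if there is a minimizer such that:
\begin{itemize}
\item it is full on the tall rectangles between the two arcs, and empty on those above or below them;
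\item its closure contains the segment $\{x=0,\ 0<y<1/k,\ t=\pi/2\}$.
\end{itemize}
By (M1) and Lemma \ref{tall}, this property is closed under uniform convergence.

The function $f_k$ vanishes exactly on $[-\delta_k-\gamma_k,\delta_k]$. So its arcs have, at $x=0$,
$$\Theta^-=\{-\delta_k-\gamma_k,\ \pi-\delta_k\},\qquad\Theta^+=\{\delta_k,\ \pi+\delta_k+\gamma_k\}.$$
The matching by same-side pairs costs $2T(\pi+\gamma_k)$, and the other two cost at least $2W(2\delta_k)$. By Lemma \ref{invariant}, a member of $\M$ is bounded by two tall rectangles, and its closure misses the plane $x=0$. Blowing up, we see that $f_k$ does not have property $(*_k)$.

Choose the $\e_i$ inductively, so small that the series converges in $C^\infty$ and that, for every $k$, $f$ is too close to $f_k$ to have property $(*_k)$. We have $f'(t)>0$ and $f(t)+f(-t)>0$ for $t\ne0$. So the chord between the two arcs of $f$ has length $\pi$ at $x=0$, and is longer than $\pi$ elsewhere. Close up the arcs, outside $|x|<x_0$, to a smooth Jordan curve whose other chords are all longer than $\pi$. A filling of this curve would give $f$ property $(*_k)$ for some $k$. This proves part (b). \qed

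\section{Final Remarks}\label{final}

Our results do not classify every curve. Three cases remain.

\subsection{Critical Regions with Further Components}
Theorem \ref{main} does not decide a curve that has a critical region and also components other than the boundary of that region. By Theorem \ref{limits}(a), the answer then depends on the position of the other components.

\subsection{Curves That Are Not Admissible}
At height $\pi$, a smooth curve can fail to be admissible only by being tangent to a chord of length $\pi$. Theorem \ref{limits}(b) shows that one such tangency can be an obstruction. We do not know which tangencies are harmless.

\subsection{Equality for Exceptional Curves}
Theorem \ref{exc} does not decide a curve for which the natural matching ties with another one, or a curve of height less than $\pi$ whose smallest gap equals $\pi$.

\section{Appendix}

\subsection{Proof of \eqref{test}}
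Put $c=\phi^2$ and $p=\kappa u'\cos\alpha-(c'/c)\sin\alpha$. The surface $\partial F$ is the graph $y=c\sin\alpha$. Its outer normal is a positive multiple of
$$n=yp\,e_1+\sin\alpha\,e_2-\kappa\cos\alpha\,e_3 .$$
Since $\nu_2\,dA=dx\,dt/y$, we have $dA=|n|\,dx\,dt/(c\sin^2\alpha)$. Moreover
$$X\cdot n=\kappa,\qquad|n|^2=\kappa^2+(1-\kappa^2)\sin^2\alpha+y^2p^2 .$$
Using $|n|-\kappa\le(|n|^2-\kappa^2)/2\kappa$, we get
$$(1-X\cdot\nu)\,dA\le\frac1{2\kappa}\Big(\frac{1-\kappa^2}c+cp^2\Big)dx\,dt .$$
Integrating over $0<\alpha<\pi$, with $dt=d\alpha/\kappa$, gives the first inequality. The second follows from $y^2X\cdot\nu\,dA=c\,dx\,d\alpha$.

\subsection{The Functions $W$ and $T$}
Along a geodesic of $\cosh^2\varsigma\,(d\varsigma^2+dt^2)$, Clairaut's relation gives
$$\Big|\frac{dt}{d\varsigma}\Big|=\frac{j}{\sqrt{\cosh^2\varsigma-j^2}}$$
for a constant $j\ge0$. The length element is $\cosh^2\varsigma\,|d\varsigma|/\sqrt{\cosh^2\varsigma-j^2}$. The vertical geodesic $\varsigma=0$, and the others with $j=1$, have unbounded $t$.

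Write $\Delta=\sqrt{1-k^2\sin^2\beta}$. Differentiating $\Delta\cot\beta$ gives
$$\int_{\beta_0}^{\pi/2}\frac{d\beta}{\Delta\sin^2\beta}=\cot\beta_0+\mathbf K(k)-\mathbf E(k)+o(1)\qquad(\beta_0\to0).$$

If $j<1$, the geodesic runs from one side to the other. Put $k=j$ and $\cosh\varsigma=1/\sin\beta$. The total rise is $d=2k\mathbf K(k)$, and the length of $|\varsigma|<S$ is
$$2\sinh S+2(\mathbf K-\mathbf E)+o(1).$$

If $j>1$, the geodesic returns to the same side. Put $k=1/j$ and $\cosh\varsigma=j/\sin\beta$. The total rise is $d=2\mathbf K(k)$, and the length of $|\varsigma|<S$ is
$$2\sinh S+\tfrac2k(\mathbf K-\mathbf E)+o(1).$$

In both cases $d$ is strictly increasing in $k$, with range $[0,\infty)$ in the first and $(\pi,\infty)$ in the second. The classical formulas
$$(\mathbf K-\mathbf E)'=\frac{k\mathbf E}{1-k^2},\qquad(k\mathbf K)'=\frac{\mathbf E}{1-k^2}$$
give $W'(d)=k\le d/\pi$ and $T'(d)=1/k>1$. So $W$ is increasing and convex. The limits in \eqref{WT} follow from $\mathbf K-\mathbf E=O(k^2)$ as $k\to0$, and from $\mathbf E\to1$ and $(1-k)\mathbf K\to0$ as $k\to1$. The two inequalities in \eqref{WT} follow by integration.

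\end{document}
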